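\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
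\DeclareMathOperator{\Tr}{Tr}
\newcommand{\legendre}[2]{\genfrac(){}{}{#1}{#2}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\title[Galois realisations via a single fibration]
{Galois Realisations of $\mathrm{PSL}_2(\mathbb F_{p^2})$ via a single genus $1$ fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Demeio and Gvirtz-Chen on regular
realisations of $\PSL_2(\F_{p^2})$ over $\Q$. One genus $1$ fibration, constructed
by hand from the cusp of a Hilbert modular surface, replaces the Hilbert Property
and the computed intersection graphs. The method also reaches further primes $p$.
\end{abstract}

\maketitle

\section{Introduction}

The regular Inverse Galois Problem is only partly solved even for groups of Lie
type of rank one. This paper concerns the following case of it.

\begin{question}
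For which primes $p$ is there a geometrically integral Galois cover of $\P^1_\Q$
with group $\PSL_2(\F_{p^2})$?
\end{question}

A group admitting such a cover is called a \emph{regular Galois group over $\Q$}.
The known sufficient conditions on $p$ have the form $\legendre{\ell}{p}=-1$. Feit
\cite{Feit} and Mestre \cite{Mestre} treated $\ell=5$, Shiina \cite{Shiina} treated
$\ell=2,3$, and Dettweiler and Wewers \cite{DW} treated $\ell=-3,-7$. Demeio and
Gvirtz-Chen recently extended the list to include
\[
\cL:=\{2,3,5,7,11,13,17,19,23,29,37,41\}.
\]

\begin{theorem}[{\cite[Theorem 1]{DG}}]\label{Thm:main}
Let $p$ be a prime. If the Kronecker symbol $\legendre{\ell}{p}$ equals $-1$ for
some $\ell\in\cL$, then $\PSL_2(\F_{p^2})$ is a regular Galois group over $\Q$.
\end{theorem}

Their proof restricts the level $p$ cover of a Hilbert modular surface to a rational
curve. This is easy for the five surfaces that Elkies and Kumar \cite{EK} showed to
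be $\Q$-rational. The difficulty lies with the K3 surfaces. For these, \cite{DG}
adapts the multiple fibration method of \cite{CZ,Demeio} to function fields and
proves a Hilbert Property over $\Q(t)$. Its hypotheses are verified on fourteen
intersection graphs, computed by machine from a detailed study of the special cycles.

We prove Theorem~\ref{Thm:main} without the Hilbert Property and without the graphs.
The first ingredient is that, for a simple group, one fibration is enough.

\begin{theorem}\label{Thm:criterion}
Let $Y/\Q$ be a smooth projective geometrically integral surface with $p_g>0$, and
let $Y\to\P^1_\Q$ be a genus $1$ fibration with generic fibre $E/\Q(t)$. Let $W\to Y$
be a Galois cover with simple group $G$, branched along some horizontal curve. If $E$
has infinitely many points over a rational function field $\Q(s)\supseteq\Q(t)$, then
$G$ is a regular Galois group over $\Q$.
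\end{theorem}

The second is a uniform construction of that fibration. Put
\[
\cS:=\{29,37,41,44,56,57,69\}.
\]

\begin{theorem}\label{Thm:fibration}
Let $\fo$ be the real quadratic ring of discriminant $D\in\cS$, and let $Y/\Q$ be the
minimal model of $\SL_2(\fo)\backslash\H^2$. Then $Y$ has a genus $1$ fibration over
$\Q$ for which two cusp divisors are sections, defined over $\Q$, whose difference
has infinite order.
\end{theorem}

The fibre is the cusp divisor attached to $1\in\fo$, which becomes a cuspidal curve
after at most six contractions. The sections are its two neighbours in the cusp cycle.
The level $p$ cover is branched along them, so Theorem~\ref{Thm:criterion} applies
with $s=t$.

The same curve can be used on some surfaces of Kodaira dimension $1$. This gives the
following addition, which is not needed for Theorem~\ref{Thm:main}.

\begin{theorem}\label{Thm:more}
Theorem~\ref{Thm:main} remains true with $\cL$ replaced by $\cL\cup\{31,53,61,73\}$.
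\end{theorem}

Several ideas come from earlier work. The choice of the cover, the treatment of the
rational surfaces and the use of the Manin--Grauert theorem are those of \cite{DG}.
Applying Mordell-type finiteness on the fibres goes back to Corvaja and Zannier
\cite{CZ}; see also \cite[Example 1.5]{Jav}. The curves that we contract, and the
degree computation showing them to be exceptional, are due to Hirzebruch, Van de Ven
and Zagier \cite{Hi,HV,HZ}. Our cuspidal fibre is among those read off from the graphs
in \cite[Table 1]{DG}. The introduction of \cite{DG} also observes that a single cover
should need less than the Hilbert Property, and announces work on elliptic surfaces
in which the graphs would still be used. We assume no result of \cite{DG}, and we do
not recover their Hilbert Property, which is of interest in its own right.

After fixing conventions in \S\ref{Sec:notation}, we prove
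Theorem~\ref{Thm:criterion} in \S\ref{Sec:fibrations}. The classical inputs are stated
in \S\ref{Sec:prelim} and the cover is built in \S\ref{Sec:cover}. The contractions
take place in \S\ref{Sec:cycles}. Theorems~\ref{Thm:fibration} and~\ref{Thm:main}
follow in \S\ref{Sec:main}, and Theorem~\ref{Thm:more} in \S\ref{Sec:more}.

\section{Notation and terminology}\label{Sec:notation}

By a \emph{cover} we mean a finite surjective morphism of normal integral varieties.
Covers are moved between birational models by normalisation. A \emph{genus $1$
fibration} is a morphism from a surface to $\P^1$ whose generic fibre is a smooth
projective geometrically integral curve of genus $1$. An irreducible curve on the
surface is \emph{horizontal} if it dominates $\P^1$.

Let $Z$ be a smooth projective complex surface with $p_g>0$. We call $K_Z\cdot R$ the
\emph{canonical degree} of a curve $R$. Contracting a $(-1)$-curve $F\ne R$ lowers it
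by $F\cdot R$. Since $K_Z$ is effective, adjunction gives the following rule.
\begin{quote}
$(\ast)$ An irreducible curve of negative canonical degree is a $(-1)$-curve, so its
canonical degree is exactly $-1$. Consequently, distinct $(-1)$-curves are disjoint.
\end{quote}
The minimal model $\beta:Z\to Y$ is unique, so it inherits any $\Q$-structure on the
function field. The curves contracted by $\beta$ are smooth, and $K_Z-\beta^*K_Y$ is
an effective divisor whose support is their union.

\section{Genus $1$ fibrations and specialisation}\label{Sec:fibrations}

\begin{theorem}[Manin--Grauert, see \cite{Samuel}]\label{Thm:MG}
A smooth projective geometrically integral curve of genus at least $2$ over $\C(s)$
with infinitely many $\C(s)$-points is the base change of a curve over $\C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:criterion}]
Let $V\to E$ be the cover induced on generic fibres. It is ramified by hypothesis. Its
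inertia groups generate a non-trivial normal subgroup of $G$, hence all of $G$. So
$V/H\to E$ is ramified for every proper subgroup $H<G$. An extension of the constant
field would be an unramified subcover, so $V$ is geometrically integral over $\Q(t)$.
By Riemann--Hurwitz, each such $V/H$ has genus at least $2$.

We claim that $(V/H)(\C(s))$ is finite. Otherwise Theorem~\ref{Thm:MG} identifies the
function field of $(V/H)_{\C(s)}$ with that of $V_0\times\P^1$ for some complex curve
$V_0$. This field contains $\C(Y)$. A non-zero holomorphic $2$-form on $Y$ would then
pull back to one on $V_0\times\P^1$, which has none.

We can therefore choose $x\in E(\Q(s))$ which is not a branch point and does not lift
to $(V/H)(\C(s))$ for any proper $H$. The fibre of $V$ over $x$ is a $G$-torsor over
$\Q(s)$. If $H$ is the stabiliser of one of its connected components over $\C(s)$, then
that component maps to a $\C(s)$-point of $V/H$ above $x$. Hence $H=G$, and the torsor
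is connected over $\C(s)$. It defines the required cover of $\P^1_\Q$.
\end{proof}

Points of infinite order will come from a standard observation. Only its first case
is used for Theorem~\ref{Thm:main}.

\begin{lemma}\label{Lem:torsion}
Let $x_1\neq x_2$ be geometric points of the generic fibre of a relatively minimal
complex genus $1$ fibration. Suppose that at some place they specialise to smooth
points $y_1,y_2$ of a fibre. Then $x_1-x_2$ has infinite order if either
\begin{enumerate}
\item that fibre is a cuspidal curve and $y_1\ne y_2$, or
\item $y_1=y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the completed local ring of the base, take a section through $y_1$ as origin. The
smooth locus of the fibration becomes a group scheme \cite[Ch.~IV]{Silverman}, and
specialisation is a homomorphism. In case (i) the image of $x_1-x_2$ is a non-zero
element of $\G_a(\C)$. In case (ii) it lies in the kernel. This is the group of points
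of a formal group in residue characteristic $0$, so it is torsion-free.
\end{proof}

\section{Preliminaries on Hilbert modular surfaces}\label{Sec:prelim}

Let $K$ be a real quadratic field with discriminant $D$, ring of integers $\fo$,
different $\fd$ and conjugation $a\mapsto a'$. For $\fa=\fo$ or $\fa=\fd^{-1}$, put
$\Gamma=\SL(\fo\oplus\fa)$ and $X=\Gamma\backslash\H^2$. Let $\tilde X$ be the minimal
resolution of the Baily--Borel compactification of $X$.

\topic{Rational models.}
The surface $X$ has a model over $\Q$, as a coarse moduli space of polarised abelian
surfaces with real multiplication by $\fo$. We need two of its properties
\cite{Rapoport}, \cite[Ch.~I]{Katz}, \cite[Ch.~X]{vdG}.
\begin{enumerate}[label=(M\arabic*)]
\item The generic object has automorphism group $\{\pm1\}$, and its $p$-torsion gives a
homomorphism
\[
\rho:\Gal\bigl(\overline{\Q(X)}/\Q(X)\bigr)\to\GL_2(\fo/p)/\{\pm1\}.
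\]
By the Weil pairing, $\det\rho$ is the cyclotomic character. Over $\C$, the map $\rho$
is the monodromy of the congruence cover defined by the surjection
$\Gamma\to\SL_2(\fo/p)$.
\item ($q$-expansion principle.) Let $\fa=\fo$. The modular forms of any parallel even
weight are spanned by those with rational Fourier coefficients at $\infty$. The field
$\Q(X)$ consists of the quotients of such forms of equal weight.
\end{enumerate}

\topic{Classification.}
Put $\cS':=\{53,61,73,93\}$. This set matters only in \S\ref{Sec:more}.

\begin{theorem}\label{Thm:class}\hfill
\begin{enumerate}
\item \textup{\cite[\S\S6--10]{EK}} If $\fa=\fd^{-1}$ and $D\in\{5,8,12,13,17\}$, then $X$
is rational over $\Q$.
\item \textup{\cite{HZ}, \cite[Theorem VII.3.3 and tables]{vdG}} Let $\fa=\fo$. For
$D\in\cS$, the minimal model of $\tilde X$ is a K3 surface. For $D\in\cS'$, it has
Kodaira dimension $1$, irregularity $0$ and $p_g=2$.
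\end{enumerate}
\end{theorem}

For the rest of this section let $\fa=\fo$ and $D\in\cS\cup\cS'$. These fields have
class number one, so there is a single cusp. Let $Y/\Q$ be the minimal model.

\topic{Cusp divisors.}
We recall Hirzebruch's resolution \cite[\S2]{Hi}, \cite[Ch.~II]{vdG}. Let
$(A_k)_{k\in\Z}$ be the consecutive points of $\fo$ on the boundary of the convex hull
of its totally positive elements, numbered so that
\[
A_0=1,\qquad A_{\pm1}=\tfrac12(b_0\pm\sqrt D).
\]
Here $b_0$ is the least integer greater than $\sqrt D$ with $b_0\equiv D\pmod 2$. Each
pair $A_k,A_{k+1}$ is a $\Z$-basis of $\fo$. Every totally positive element of $\fo$
equals $mA_k+nA_{k+1}$ for some $k$ and some integers $m>0$, $n\ge0$.

The cusp is resolved by a cycle $S$ of rational curves $S_k$, the \emph{cusp divisors}.
We have $S_k=S_l$ exactly when $A_k/A_l$ is the square of a unit. For each $k$ there are
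coordinates $u,v$ in which $S_k=\{u=0\}$, $S_{k+1}=\{v=0\}$ and
\begin{equation}\label{Eq:chart}
2\pi i\,(z_1,z_2)=(A_k,A_k')\log u+(A_{k+1},A_{k+1}')\log v.
\end{equation}
Set $\epsilon=1$ if $2\mid D$, $\epsilon=2$ if $3\mid D$, and $\epsilon=0$ otherwise. The
only numerical data that we need are the following.
\begin{equation}\label{Eq:table}
\begin{array}{c|ccccccc|cccc}
D&29&37&41&44&56&57&69&53&61&73&93\\\hline
b_0&7&7&7&8&8&9&9&9&9&9&11\\
\epsilon&0&0&0&1&1&2&2&0&0&0&2\\
\Nm(A_{\pm1})&5&3&2&5&2&6&3&7&5&2&7
\end{array}
\end{equation}
Thus $A_{\pm1}$ are not units, and $A_1/A_{-1}=A_1^2/\Nm(A_1)$ is not a square in $K$.
So $S_{-1},S_0,S_1$ are distinct. The curve $S_0$ is smooth, with $S_0^2=-b_0$ and
canonical degree $b_0-2$. It meets $S_1$ and $S_{-1}$ transversally, in one point each.

\begin{lemma}\label{Lem:rational}
If $S_k$ is not contracted in $Y$, its image is defined over $\Q$ and is rational
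over~$\Q$.
\end{lemma}

\begin{proof}
In the coordinates \eqref{Eq:chart}, a Fourier series
$\sum c_\nu e^{2\pi i(\nu z_1+\nu'z_2)}$ reads
\[
\sum c_\nu\,u^{\Tr(\nu A_k)}v^{\Tr(\nu A_{k+1})}.
\]
Its order along $S_k$ depends only on which $c_\nu$ vanish. By (M2), the valuation of
$\C(X)$ attached to $S_k$ is therefore invariant under $\Aut(\C)$. Taking leading terms
in $u$ embeds the residue field of its restriction to $\Q(X)$ in $\Q(v)$. Now apply
L\"uroth's theorem.
\end{proof}

\topic{Elliptic divisors.}
Since $D>12$, the non-trivial stabilisers in $\Gamma/\{\pm1\}$ of points of $\H^2$ have
order $r=2$ or $3$. The corresponding \emph{elliptic points} of $X$ are resolved by
the \emph{elliptic divisors}, which are disjoint from $S$. If the stabiliser acts on
the tangent space by scalars, the resolution is one smooth rational curve of
self-intersection $-r$ and canonical degree $r-2$ \cite[\S II.6]{vdG}.

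\section{Construction of the cover}\label{Sec:cover}

The first assertion below is \cite[Theorem 3]{DG}. We include its short proof.

\begin{proposition}\label{Prop:cover}
If $p$ is inert in $K$, then $X$ has a geometrically integral Galois cover over $\Q$
with group $\PSL_2(\F_{p^2})$. For $\fa=\fo$ and $D\in\cS\cup\cS'$, it is branched along
every cusp divisor.
\end{proposition}

\begin{proof}
Project $\rho$ to $\PGL_2(\F_{p^2})$. The determinant of $\rho$ lies in $\F_p^\times$,
and every element of $\F_p^\times$ is a square in $\F_{p^2}$. So the image is contained
in $\PSL_2(\F_{p^2})$. By (M1), this whole group is attained already over $\C$. The
kernel thus defines the desired cover. By \eqref{Eq:chart}, a loop around $S_k$ has
monodromy $\left(\begin{smallmatrix}1&A_k\\0&1\end{smallmatrix}\right)$. This is
non-trivial modulo $p$ because $A_k$ belongs to a basis of $\fo$.
\end{proof}

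\section{Exceptional curves on Hilbert modular surfaces}\label{Sec:cycles}

Let $\fa=\fo$ and $D\in\cS\cup\cS'$, so that $(\ast)$ holds on $\tilde X$ and on its
blow-downs. On $S_0$ we use the coordinate $v$ of \eqref{Eq:chart} with $k=0$.

\topic{Translates of the diagonal.}
Consider the following elements $\mu\in K$, each with a level $N$ and a root of unity
$\zeta_\mu:=\exp\bigl(2\pi i(\mu-\mu')/\sqrt D\bigr)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{used for}&\mu&N&\zeta_\mu\\\hline
\text{all }D&0&1&1\\
D\text{ odd}&(1+\sqrt D)/4&4&-1\\
D=44&(1+\sqrt{11})/2&2&-1\\
D=56&\sqrt{14}/2&2&-1\\
3\mid D&\pm\sqrt D/3&3&e^{\pm4\pi i/3}
\end{array}
\]
In each case $N\mu$ and $N\mu^2$ lie in $\fo$. For $N=2,3$, the element $N\mu^2$ is one
of $6+\sqrt{11}$, $7$, $D/3$, and is prime to $N$. With
$T_\mu=\left(\begin{smallmatrix}1&\mu\\0&1\end{smallmatrix}\right)$ we have
\[
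T_\mu\begin{pmatrix}a&b\\c&d\end{pmatrix}T_\mu^{-1}
=\begin{pmatrix}a+c\mu&b+(d-a)\mu-c\mu^2\\c&d-c\mu\end{pmatrix}.
\]
Elements of $\Gamma_0(N)$ satisfy $a\equiv d\pmod N$ because $N\le4$. Hence
$T_\mu\Gamma_0(N)T_\mu^{-1}\subset\Gamma$, and $z\mapsto(z+\mu,z+\mu')$ induces a
morphism $\varphi_\mu:X_0(N)\to\tilde X$. Let $F(\mu)$ be its image. These curves are
components of the classical curves $F_1$, $F_4$ and $F_9$.

\begin{lemma}\label{Lem:cusps}
The curve $F(\mu)$ contains the point $v=\zeta_\mu$ of $S_0$ and is disjoint from
$S_{\pm1}$. If $N\le3$, then $F(\mu)\cdot S_0=1$. The curves $F(\mu)$ are pairwise
distinct.
\end{lemma}

\begin{proof}
Only the cusps of $X_0(N)$ map to $S$. Let $r/s$ be a cusp of width $h$, and choose
$\delta\in\SL_2(\Z)$ with first column $(r,s)$. The entries $r+s\mu$ and $s$ of the first
column of $T_\mu\delta$ generate a principal fractional ideal $\alpha\fo$. So some
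$\gamma\in\Gamma$ makes $\gamma T_\mu\delta$ upper triangular with diagonal
$(\alpha,\alpha^{-1})$. Near this cusp, $\varphi_\mu$ is then given by
\[
z\mapsto(\alpha^2z+\kappa,\ \alpha'^2z+\kappa')
\]
for some $\kappa\in K$, and the local parameter is $q=e^{2\pi iz/h}$. Put
$\lambda=h\alpha^2$. If $\lambda=mA_k+nA_{k+1}$, then \eqref{Eq:chart} gives $u=c_1q^m$
and $v=c_2q^n$ with non-zero constants $c_1,c_2$.

At the cusp $\infty$ we may take $\lambda=1$ and $\kappa=\mu$. This gives $u=c_1q$ and
$v=\zeta_\mu$, a branch transversal to $S_0$. The other cusps are as follows.
\begin{itemize}
\item For $N=2,3$ there is the cusp $0$, of width $N$. Here
$\lambda\fo=(N\mu^2,N\mu,N)=\fo$, so $\lambda$ is a unit. It is not a square, since $N$
is not a square in $K$.
\item For $N=4$ there are the cusps $0$ and $1/2$, of widths $4$ and $1$. Here
$\lambda\fo$ is $(2\mu,2)^2$ or $(1+2\mu,2)^2$. As $\fo=\Z[2\mu]$, we get
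$\Nm(\lambda)\in\{1,4\}$.
\end{itemize}
Write $\lambda=mA_k+nA_{k+1}$ with $m>0$ and $n\ge0$. If $n>0$, then
\[
\Nm(\lambda)>A_kA_{k+1}'+A_k'A_{k+1}>|A_kA_{k+1}'-A_k'A_{k+1}|=\sqrt D>4,
\]
which is false. So $n=0$ and $\Nm(A_k)\in\{1,4\}$, and the cusp maps to a point of
$S_k$ lying on no other component of $S$. By \eqref{Eq:table}, $S_k\ne S_{\pm1}$. For
$N=2,3$ we also have $S_k\neq S_0$, because $A_k=\lambda$ is not a square.

Finally, for a given $D$ the points $\zeta_\mu$ are distinct and at most one $\mu$ has
$N=4$. Since the other curves meet $S_0$ only once, no two of the $F(\mu)$ coincide.
\end{proof}

\begin{lemma}\label{Lem:exceptional}
Each $F(\mu)$ is a $(-1)$-curve.
\end{lemma}

\begin{proof}
By the Baily--Borel theorem, for some $w>0$ there is a modular form $g$ of weight
$(2w,2w)$ that vanishes neither at the cusp nor at any elliptic point. Let $B$ be its
divisor of zeros. The pluricanonical form $g\,(dz_1\wedge dz_2)^{\otimes w}$ has divisor
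$B-wS-\Delta$ on $\tilde X$, where $\Delta$ is supported on the elliptic divisors. The
term $wS$ comes from \eqref{Eq:chart}. Moreover $\Delta\ge0$, because the elliptic
divisors have non-negative canonical degree and a negative definite intersection
matrix.

The function $g(z+\mu,z+\mu')$ is a modular form of weight $4w$ on $\Gamma_0(N)$, non-zero
at the cusps and elliptic points. By the valence formula,
$\deg\varphi_\mu^*B=w\iota/3$, where $\iota=[\SL_2(\Z):\Gamma_0(N)]$. If $X_0(N)$ has $c$
cusps, it follows that
\[
\deg\varphi_\mu^*K_{\tilde X}\le\iota/3-c.
\]
For $N=1,2,3,4$ the pair $(\iota,c)$ is $(1,1)$, $(3,2)$, $(4,2)$, $(6,3)$. The bound is
always negative, so $(\ast)$ applies.
\end{proof}

\topic{Contraction.}
We now contract these curves and follow $S_0$.

\begin{proposition}\label{Prop:contract}
There is a sequence of blow-downs $\tilde X\to Z$, with exceptional locus disjoint from
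$S_{\pm1}$, such that the image $C$ of $S_0$ has an ordinary cusp at $v=1$ and
\[
K_Z\cdot C\le b_0-7-\epsilon.
\]
If equality holds, then $C$ has no other singularity and $C^2=7+\epsilon-b_0$.
\end{proposition}

\begin{proof}
An elliptic element of $\Gamma_0(N)$ gives an element of $\Gamma$ that acts by a scalar
on the tangent space at its fixed point. The two elliptic points of $\SL_2(\Z)$ thus
show that $F(0)$ meets elliptic divisors $E_2$ and $E_3$ with self-intersections $-2$
and $-3$. For even $D$, the elliptic point of $\Gamma_0(2)$ likewise shows that the
curve with $N=2$ meets an elliptic divisor $E_2'$ with self-intersection $-2$.

By the two lemmas and $(\ast)$, the $F(\mu)$ are disjoint $(-1)$-curves. Contract them
all. The canonical degree of $E_2$ drops from $0$ to $-\sum_\mu F(\mu)\cdot E_2$. By
$(\ast)$, the curve $E_2$ met only $F(0)$, exactly once, and is now a $(-1)$-curve. The
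same reasoning applies to $E_2'$, and in particular $E_2'\ne E_2$. Contract $E_2$, and
also $E_2'$ if $D$ is even.

The canonical degree of $E_3$ started at $1$. It has dropped by at least $1$ at $F(0)$
and again at $E_2$. By $(\ast)$, it dropped by exactly $1$ each time and at no other
step, so $E_3$ is now a $(-1)$-curve. Contract it to obtain $Z$. By
Lemma~\ref{Lem:cusps}, none of the contracted curves meets $S_{\pm1}$.

The configuration $F(0)\cup E_2\cup E_3$ is disjoint from the other contracted curves,
and it meets $S_0$ only at $v=1$. At the moments of their contraction, $F(0)$, $E_2$ and
$E_3$ have intersection numbers $1$, $1$ and $2$ with $S_0$. The last is a simple
tangency, so it produces an ordinary cusp. There are $1+\epsilon$ further contracted
curves. Each has intersection number at least $1$ with $S_0$ when it is contracted.
Therefore
\[
K_Z\cdot C\le(b_0-2)-(1+1+2)-(1+\epsilon)=b_0-7-\epsilon.
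\]
In the case of equality these $1+\epsilon$ numbers all equal $1$. They then create no
singularity, and $C^2=-b_0+(1+1+4)+(1+\epsilon)$.
\end{proof}

\section{Regular realisations from the K3 surfaces}\label{Sec:main}

\begin{proof}[Proof of Theorem~\ref{Thm:fibration}]
For $D\in\cS$, the table \eqref{Eq:table} gives $b_0=7+\epsilon$. So $K_Z\cdot C\le0$. As
$C$ is singular, $(\ast)$ forces equality. Thus $C$ is a cuspidal rational curve with
$C^2=0$.

Since $Y$ is a K3 surface, $K_Z$ is represented by an effective divisor whose support
is the exceptional locus of $Z\to Y_\C$. The singular curve $C$ is not one of its
components, and $K_Z\cdot C=0$. Hence $C$ is disjoint from this locus, and we may regard
a neighbourhood of $C$ as lying in $Y_\C$. In particular $S_1$ and $S_{-1}$ are not
contracted in $Y$. Each meets $C$ once and transversally, and they do so at distinct
smooth points of $C$.

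On a K3 surface, an irreducible curve of self-intersection $0$ is a fibre of a genus $1$
fibration, given by its complete linear system \cite[Proposition 2.3.10]{Huybrechts}.
By Lemma~\ref{Lem:rational}, the curves $C$, $S_1$ and $S_{-1}$ are defined over $\Q$. So
$|C|$ gives a fibration $Y\to\P^1_\Q$ with sections $S_{\pm1}$ over $\Q$. Their difference
has infinite order by Lemma~\ref{Lem:torsion}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
If $p=2$, take $D=5$. If $p$ is odd, let $\ell\in\cL$ be least with
$\legendre{\ell}{p}=-1$, and choose $D$ as follows.
\[
\begin{array}{c|cccccccccccc}
\ell&2&3&5&7&11&13&17&19&23&29&37&41\\\hline
D&8&12&5&56&44&13&17&57&69&29&37&41
\end{array}
\]
For $\ell\ge7$, minimality gives $\legendre2p=1$. Then $p\ne3$, and so also
$\legendre3p=1$. Hence $p$ is inert in $\Q(\sqrt D)$ in every case.
Proposition~\ref{Prop:cover} provides a geometrically integral cover of $X$ with the
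simple group $G=\PSL_2(\F_{p^2})$.

If $D\le17$, take $\fa=\fd^{-1}$. By Theorem~\ref{Thm:class}(i) we obtain a geometrically
integral $G$-cover of $\P^2_\Q$. By Bertini's theorem, it stays geometrically integral
over a general line defined over $\Q$.

Otherwise $D\in\cS$, and we take $\fa=\fo$. The fibration of
Theorem~\ref{Thm:fibration} has infinitely many sections over $\Q$, and the cover is
branched along the section $S_1$. Theorem~\ref{Thm:criterion} completes the proof.
\end{proof}

\section{Four surfaces of Kodaira dimension $1$}\label{Sec:more}

\begin{proof}[Proof of Theorem~\ref{Thm:more}]
If Theorem~\ref{Thm:main} does not apply to $p$, then $p>3$ and $\legendre3p=1$. So we
may assume that $p$ is inert in $\Q(\sqrt D)$ for some $D\in\cS'$. Take $\fa=\fo$. By
Theorem~\ref{Thm:class}(ii) and the canonical bundle formula \cite[\S V.12]{BHPV}, the
moving part of $|K_Y|$ is a genus $1$ fibration $Y\to\P^1_\Q$. If $\Phi$ is a fibre, then
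$K_Y$ is numerically equivalent to $c\Phi$ with $c\ge1$. Let $\bar C\subset Y$ be the
image of $C$. Proposition~\ref{Prop:contract} and \eqref{Eq:table} give
\[
\Phi\cdot\bar C\le K_Y\cdot\bar C\le K_Z\cdot C\le2.
\]
The curve $\bar C$ has a singular branch at the image $y$ of $v=1$, so it is not a
section. We claim that there are horizontal cusp divisors $M_1,M_2$ on $Y$, possibly
equal, and geometric points $x_i\in M_i$ of the generic fibre $E$, such that $x_1-x_2$
has infinite order.

Suppose that $\Phi\cdot\bar C=2$. Then the fibre through $y$ is smooth at $y$ and meets
$\bar C$ nowhere else. Both points of $\bar C$ on $E$ therefore specialise to $y$. Take
$M_1=M_2=\bar C$ and apply Lemma~\ref{Lem:torsion}(ii).

Suppose that $\Phi\cdot\bar C=0$. By Kodaira's classification, $\bar C$ is a whole
cuspidal fibre, of multiplicity one. The two points where $S_0$ meets the rest of $S$
then map to distinct smooth points $y_1,y_2$ of $\bar C$. The rest of $S$ is connected,
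so its image is a curve through both points. Let $M_i$ be a component of this curve
through $y_i$. It is horizontal, since it meets the fibre $\bar C$ and differs from it.
Let $x_i$ come from a branch of $M_i$ at $y_i$, and apply Lemma~\ref{Lem:torsion}(i). This
proves the claim.

Put $d=\Phi\cdot M_1$ and consider the divisor classes $P_i=M_1|_E-d\,x_i$ of degree
$0$. Since $P_2-P_1=d(x_1-x_2)$, some $P_i$ has infinite order. The points $x_i+nP_i$,
for $n\in\Z$, are then distinct and defined over $\Q(M_i)$. By Lemma~\ref{Lem:rational},
this is a rational function field over $\Q$. The cover of Proposition~\ref{Prop:cover}
is branched along the horizontal curve $M_1$, so Theorem~\ref{Thm:criterion} applies.
\end{proof}

\end{document}
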